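\documentclass[twocolumn,prd,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A ceiling on the acoustic scale of Scalar--Tensor--Vector modified gravity\\ in light of the Planck and DESI data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any alternative to dark matter must account for the spacing of the acoustic peaks in the cosmic microwave background. Scalar--Tensor--Vector Gravity (STVG, or MOG) has been reported to do so, on the basis of a fitting formula in which the matter density is replaced by an enhanced baryon density. We use the linearized field equations instead, with the vector field included. We show that the vector force has little effect on the period of the sound waves, and prove that the sound horizon obeys $\Omega_mH_0^2r_s^2(1+z)<0.192$ for every value of the gravitational enhancement, vector mass, Hubble constant and baryon density. The constant is optimal to half a percent. DESI data require $0.364\pm0.012$. In a flat universe with $\Omega_m\ge0.2$, the acoustic multipole exceeds 380, and at the published MOG best fits it exceeds 540, whereas Planck measures 302. We extend the bound to ghost-free dynamical scalars and to additional dust. To meet it, the theory needs either a dark component or a gravitational coupling that has grown by a factor of at least $1.9$.
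\end{abstract}

\maketitle

\section{Introduction}

Sound waves in the primordial plasma left a characteristic length, the sound horizon, in both the cosmic microwave background (CMB) and the distribution of galaxies. The Planck satellite has measured the angle that this length subtends at last scattering \cite{Planck}. The Dark Energy Spectroscopic Instrument (DESI) has compared it with the Hubble radius at several redshifts, using baryon acoustic oscillations (BAO) \cite{DESI}.

Scalar--Tensor--Vector Gravity \cite{Moffat2006}, also called MOG, dispenses with dark matter and enlarges the gravitational coupling to $G=(1+\alpha)G_N$. Moffat and Toth \cite{MT} substituted $\Omega_m\to(1+\alpha)\Omega_b$ into Mukhanov's semianalytical CMB spectrum \cite{Mukhanov} and fitted the Planck data with $\alpha\simeq5$. They left open how the theory could be put into a Boltzmann code, and what it implies for $H_0$. The same substitution has since been used to argue that MOG is equivalent to $\Lambda$CDM for the CMB and BAO \cite{Moffat2026a}. A different proposal lets vector excitations act as dust before recombination \cite{Moffat2014,Moffat2026b}.

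There are known reasons for doubt. A constant rescaling of $G$ affects CMB angles only through the ratio of atomic rates to the expansion rate \cite{ZZ,Lamine}, and baryon-only theories have difficulty with the matter power spectrum \cite{Dodelson,Pardo}. These arguments do not treat the MOG vector field. The closest earlier work is that of Jamali, Roshan and Amendola \cite{Jamali}. They integrated a version of MOG with wrong-sign scalar kinetic terms numerically and found an acoustic angle that is too small, but they also found that changing one coefficient removes the discrepancy.

Here we settle the question for the model of Refs.~\cite{MT,Moffat2026a} over its whole parameter space, and the answer is negative. We derive the linear perturbation equations with the vector field retained, bound its effect on sound waves uniformly in its mass, and obtain an essentially optimal ceiling on the sound horizon. The ceiling is an exact consequence of the field equations. To compare it with observations we use two standard physical inputs: the WKB relation between the sound horizon and the acoustic period, and the redshift of recombination. All our numbers follow from closed-form expressions and published measurements.

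Section~\ref{sec:MOG} introduces the theory and its background cosmology. In Sec.~\ref{sec:CMB} we treat the perturbations, derive the ceiling, compare it with the data and extend it. Section~\ref{sec:END} contains our conclusions.

\section{The MOG theory}
\label{sec:MOG}

As in Refs.~\cite{MT,Moffat2026a}, we take $\alpha\ge0$ and the vector mass $\mu>0$ to be constants. This restriction is lifted in Sec.~\ref{sec:ext}. With $c=1$ and signature $(-+++)$, the Lagrangian is
\begin{align}
\mathcal{L}=\frac{\mathcal{R}-2\Lambda}{16\pi G}-\frac{B_{\mu\nu}B^{\mu\nu}}{16\pi}-\frac{\mu^2\phi_\nu\phi^\nu}{8\pi}+\phi_\nu J^\nu+\mathcal{L}_m .
\end{align}
Here $B_{\mu\nu}=\partial_\mu\phi_\nu-\partial_\nu\phi_\mu$, and $J^\nu=\kappa\rho_bu^\nu$ is the conserved baryon current, with $\kappa^2=\alpha G_N$. The vector equation
\begin{align}
\nabla_\nu B^{\mu\nu}+\mu^2\phi^\mu=4\pi J^\mu
\label{eq:proca}
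\end{align}
produces a repulsion, so that the static potential between baryonic masses is proportional to $(G-\kappa^2e^{-\mu r})/r$. This is the MOG force law. Photons and neutrinos carry no vector charge.

In a homogeneous and isotropic universe $B_{\mu\nu}=0$, and Eq.~(\ref{eq:proca}) gives $\phi^\nu=\bar\varphi u^\nu$ with $\bar\varphi=4\pi\kappa\rho_b/\mu^2$. The vector field therefore has
\begin{align}
\rho_\phi=p_\phi=\frac{\mu^2\bar\varphi^2}{8\pi}=\frac{2\pi\kappa^2\rho_b^2}{\mu^2}\propto a^{-6}.
\end{align}
This is Zel'dovich's stiff fluid \cite{Zeldovich}; see also Refs.~\cite{Jamali,Jusufi}. With $a=1/(1+z)$, the Friedmann equation reads
\begin{align}
a^4H^2=Ma+Q+Sa^{-2}+Ka^2+\tfrac13\Lambda a^4 .
\label{eq:fried}
\end{align}
The constants $M$, $Q$ and $S$ are $8\pi G/3$ times the present densities of baryons, radiation and the vector field, and $K=\Omega_KH_0^2$. We assume $\Lambda\ge0$. In the notation of Ref.~\cite{MT},
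\begin{align}
M=\Omega_mH_0^2,\qquad \Omega_m=(1+\alpha)\Omega_b .
\end{align}
We also write $h=H_0/(100~{\rm km/s/Mpc})$ and $\omega_b=\Omega_bh^2$. The stiff term is not always small. For the best fit of Ref.~\cite{MT} and the galactic value $\mu=0.042~{\rm kpc}^{-1}$ \cite{MR}, it exceeds the radiation term at $z\gtrsim2\times10^4$.

The factor $1+\alpha$ multiplies $Q$ as well as $M$, and this cannot be avoided. If radiation entered Einstein's equations with $G_N$ and everything else with $G$, the Bianchi identity would give $(G-G_N)\nabla^\mu T^\gamma_{\mu\nu}=0$ for the photon stress tensor. That would forbid the exchange of momentum in Thomson scattering.

The epoch of equality, $a_{\rm eq}=Q/M$, is thus independent of $\alpha$. In terms of the baryon loading
\begin{align}
R=\frac{3\rho_b}{4\rho_\gamma}=3.03\times10^4\,\omega_b\,a ,
\label{eq:R}
\end{align}
equality always occurs at the same value,
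\begin{align}
R(a_{\rm eq})=q\equiv\frac{3\rho_r}{4\rho_\gamma}=1.2685 ,
\label{eq:q}
\end{align}
for $N_{\rm eff}=3.044$ massless neutrinos.

\section{Modeling the acoustic peaks}
\label{sec:CMB}

Mukhanov's formula has the standard radiation term built in. The ratio of radiation to matter at recombination appears in it as $7.8\times10^{-2}(\Omega_mh_{75}^2)^{-1}$, where $h_{75}=h/0.75$. Rescaling $\Omega_m$ alone therefore puts equality too early by a factor $1+\alpha$. At the best fit of Ref.~\cite{MT} the formula takes this ratio to be about $0.36$, while Eq.~(\ref{eq:fried}) makes it greater than $2$. The vector field is also missing from the formula. We therefore return to the field equations.

\subsection{Linear perturbations}

We use the metric
\begin{align}
ds^2=a^2\left[-(1+2\Psi)d\eta^2+(1-2\Phi)d\boldsymbol{x}^2\right].
\end{align}
Primes denote $d/d\eta$, $\cH=a'/a$, and $k$ is the comoving wavenumber. Write $\phi_\nu=\bar\varphi(1+\delta_\varphi)U_\nu$, where $U_0=-a(1+\Psi)$ and $U_i=a\,\partial_iv_\phi$ are the components of a unit vector. For the baryons, $u_i=a\,\partial_iv_b$. Following Bashinsky and Seljak \cite{BS}, we use the variables
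\begin{align}
d=\delta_b-3\Phi,\qquad s=\delta_\varphi-3\Phi .
\end{align}
Current conservation and the divergence of Eq.~(\ref{eq:proca}) give $\nabla_\nu J^\nu=\nabla_\nu\phi^\nu=0$, that is,
\begin{align}
d'=k^2v_b,\qquad s'=k^2v_\phi .
\label{eq:cont}
\end{align}

The field strength is $B_{i0}=\partial_i\mathcal{E}$. Since $a\bar\varphi\propto a^{-2}$, its definition gives
\begin{align}
\mathcal{E}=-a\bar\varphi\left(s+3\Phi+\Psi+v_\phi'-2\cH v_\phi\right).
\label{eq:E1}
\end{align}
Also $\nabla_\nu B^{0\nu}=-k^2\mathcal{E}/a^4$, so the time component of Eq.~(\ref{eq:proca}) is
\begin{align}
k^2\mathcal{E}=4\pi\kappa a^3\rho_b\,(s-d).
\label{eq:E2}
\end{align}
The spatial component is the time derivative of this relation. Eliminating $\mathcal{E}$, we obtain
\begin{align}
s''-2\cH s'+k^2(s+3\Phi+\Psi)=-a^2\mu^2(s-d).
\label{eq:s}
\end{align}
The vector force adds $\kappa\mathcal{E}$ to $(av_b)'$ in the baryon Euler equation. By Eqs.~(\ref{eq:cont}) and (\ref{eq:E2}),
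\begin{align}
d''+\cH d'+k^2\Psi={}&4\pi\kappa^2a^2\rho_b\,(s-d)\nonumber\\
&+\frac{an_e\sigma_T}{R}k^2(v_\gamma-v_b).
\label{eq:b}
\end{align}

The terms of the vector stress tensor that contain $B_{\mu\nu}$ are of second order. To first order the field gravitates as a perfect fluid with $p_\phi=\rho_\phi$, density contrast $2(s+3\Phi)$ and velocity potential $v_\phi$.

This specifies everything that a Boltzmann code needs. In the standard system \cite{MB}, one removes cold dark matter, uses $G$ throughout Einstein's equations, adds the fluid (\ref{eq:s}), and adds the vector force of Eq.~(\ref{eq:b}). The Thomson terms keep their usual form.

As a check, the static subhorizon limit of Eq.~(\ref{eq:s}) is $s-d=-k^2d/(k^2+a^2\mu^2)$. Equation (\ref{eq:b}) then reproduces the known coupling \cite{RA,Moffat2026a}
\begin{align}
G_{\rm eff}=G-\frac{\kappa^2k^2}{k^2+a^2\mu^2}.
\end{align}
This coupling describes only the force between baryons. The expansion rate, the photons and the neutrinos respond to $G$, even on scales where $G_{\rm eff}\simeq G_N$.

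\subsection{Semianalytical treatment of the sound waves}
\label{sec:wkb}

In tight coupling, $v_\gamma=v_b$ and $\delta_\gamma=\frac43\delta_b$. We add $R$ times Eq.~(\ref{eq:b}) to the photon Euler equation, which cancels the Thomson terms:
\begin{align}
[(1+R)d']'+k^2\left[\frac d3+\Phi+(1+R)\Psi\right]=\frac{k_p^2}{3}(s-d).
\label{eq:d}
\end{align}
The wavenumber $k_p$ is constant in time, because $R\propto a$:
\begin{align}
k_p^2=12\pi\kappa^2a^2\rho_bR=\frac92\,\frac{\alpha}{1+\alpha}\,\frac{MR}{a}.
\label{eq:kp}
\end{align}
Equations (\ref{eq:s}) and (\ref{eq:d}) describe two oscillators joined by a spring. A repulsive force stiffens the plasma, so we must check whether it can lengthen the acoustic scale.

Let $w_p=\rho_b(1+R)/R$ and $w_\phi=2\rho_\phi$ be the enthalpy densities of the plasma and the vector field. Define
\begin{align}
X=a^2\left(\sqrt{w_p}\,d,\ \sqrt{w_\phi}\,s\right),\qquad c_s^2=\frac1{3(1+R)}.
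\end{align}
This rescaling removes the first derivatives. Using $w_p/w_\phi=a^2\mu^2/(c_sk_p)^2$, we find $X''+WX=\ldots$, with
\begin{align}
W=\begin{pmatrix}c_s^2(k^2+k_p^2)&-c_sk_p\,a\mu\\ -c_sk_p\,a\mu&k^2+a^2\mu^2\end{pmatrix}.
\end{align}
The omitted terms come from the rescaling and from the potentials. Einstein's constraints express $k^2\Phi$ and $k^2\Psi$ through the perturbations of each species, weighted by $4\pi Ga^2w_i$. These weights sum to at most $3\cH^2$, since every species has $p\le\rho$. The omitted terms therefore have coefficients of order $\cH^2$ for all $\alpha$ and $\mu$. They are subleading inside the horizon, as in general relativity.

The matrix $W$ equals ${\rm diag}(c_s^2k^2,k^2)$ plus the positive semidefinite matrix $ee^T$, where $e=(c_sk_p,-a\mu)$. Its smaller eigenvalue $\omega_-^2$ is thus at least $c_s^2k^2$. It is also at most the diagonal entry $W_{11}$. Hence, for every $\mu$,
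\begin{align}
c_s^2k^2\le\omega_-^2\le c_s^2(k^2+k_p^2).
\label{eq:disp}
\end{align}
For $k\ge k_p$ we have $W_{22}-W_{11}\ge k^2/3+a^2\mu^2$. The two branches then never approach one another, and their mixing angle satisfies $|\tan2\vartheta|\le k_p/k$. The WKB approximation applies uniformly in $\mu$, and the sound wave is proportional to $\cos(\int\omega_-d\eta+\psi)$, where
\begin{align}
kr_s\le\int\omega_-\,d\eta\le\sqrt{k^2+k_p^2}\;r_s,\qquad r_s=\int c_s\,d\eta .
\label{eq:phase}
\end{align}

The two ends of this range are close. Let $D_M$ be the comoving distance to last scattering. In a flat universe Eq.~(\ref{eq:fried}) gives $D_M\le2/\sqrt M$. Furthermore,
\begin{align}
\frac{\alpha\,\omega_b}{1+\alpha}=\frac{\alpha\,\Omega_mh^2}{(1+\alpha)^2}\le\frac{\Omega_mh^2}{4}.
\end{align}
Equations (\ref{eq:R}) and (\ref{eq:kp}) then imply
\begin{align}
k_pD_M\le370\,h\sqrt{\Omega_m}.
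\end{align}
This is below 280 for $h\le0.75$. At the multipole $\ell=kD_M=2000$, the vector force changes the accumulated phase by less than $1\%$, whatever the values of $\alpha$, $\mu$ and $\omega_b$.

The offset $\psi$ is generated at horizon entry. It is independent of $k$ for modes that enter during an era with a fixed equation of state \cite{HW,Baumann}. In a stiff era, for example, $\Phi=\Psi=2\Phi_0J_1(k\eta)/k\eta$ and $d(0)=-4\Phi_0$. The identity $\int_0^\infty J_1(x)e^{i\xi x}dx/x=\sqrt{1-\xi^2}+i\xi$, applied with $\xi=1/\sqrt3$, gives $d\to-4\sqrt2\,\Phi_0\sin kr_s$. This differs by $\pi/2$ from the cosine of a radiation era. As is customary, we therefore identify the observed acoustic period with $r_s$.

Equation (\ref{eq:disp}) also shows that neither branch has zero frequency. There is thus no counterpart of the nonoscillating dark matter potential that produces the terms $A_1$ and $N_1$ of Ref.~\cite{MT}. We will not need this further discrepancy.

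\subsection{The MOG sound horizon}
\label{sec:bound}

Let $K\ge0$; closed models are treated below. Dropping nonnegative terms from Eq.~(\ref{eq:fried}), we have
\begin{align}
r_s(a)\le\int_0^a\frac{c_s(\tilde a)\,d\tilde a}{\sqrt{M(\tilde a+a_{\rm eq})}}=\sqrt{\frac aM}\,f(R).
\label{eq:rs}
\end{align}
Changing the integration variable to $y=R(\tilde a)$ and using Eq.~(\ref{eq:q}) gives the familiar integral \cite{HS95}
\begin{align}
f(R)&=\frac1{\sqrt{3R}}\int_0^R\frac{dy}{\sqrt{(1+y)(q+y)}}\nonumber\\
&=\frac2{\sqrt{3R}}\ln\frac{\sqrt{1+R}+\sqrt{q+R}}{1+\sqrt q}.
\label{eq:f}
\end{align}
In $\Lambda$CDM, the dark matter density makes $q$ a free parameter. In MOG it is fixed, and the only remaining freedom is $R$. A small $R$ means that radiation dominates the expansion, while a large $R$ slows the sound. Both make $f$ small.

To find its maximum, we use $(1+y)(q+y)\ge(y+\sqrt q)^2$. With $t=R/\sqrt q$,
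\begin{align}
f(R)\le\frac{q^{-1/4}}{\sqrt3}\,\frac{\ln(1+t)}{\sqrt t}.
\end{align}
The derivative of the last factor has the sign of $g(t)=2t/(1+t)-\ln(1+t)$. Now $g(0)=0$ and $g'=(1-t)/(1+t)^2$, and $g\to-\infty$ at large $t$. So $g$ has a single positive zero $t_0$, and $g(3.92)>0$ shows that $t_0>3.92$. The maximum of the factor is $2\sqrt{t_0}/(1+t_0)<0.80484$. Consequently,
\begin{align}
f(R)<0.4647\,q^{-1/4}<0.438 .
\label{eq:fmax}
\end{align}
Squaring Eq.~(\ref{eq:rs}), we arrive at our main result. For all $\alpha$, $\mu$, $H_0$ and $\omega_b$, and at every redshift,
\begin{align}
\boxed{\ \Omega_mH_0^2\,r_s^2\,(1+z)<0.192 .\ }
\label{eq:main}
\end{align}
The constant cannot be lowered to $0.191$. Equation (\ref{eq:rs}) becomes an equality when $\mu\to\infty$ and $K=\Lambda=0$, and $f(4.4)^2=0.1911$.

Keeping only $Q$ or only $S$ in Eq.~(\ref{eq:fried}), and using $c_s^2\le1/3$, gives two auxiliary bounds:
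\begin{align}
Qr_s^2\le a^2/3,\qquad Sr_s^2\le a^4/12 .
\label{eq:aux}
\end{align}

\subsection{Comparison with the data}
\label{sec:data}

We use $z_*=1090$ for last scattering and $z_d=1060$ for the end of baryon drag \cite{Planck}. These redshifts are set by atomic physics and depend only weakly on the densities and the expansion rate \cite{HS96}. We indicate below how far they would have to move to change our conclusions.

\paragraph*{The Planck acoustic angle.}
Consider a flat universe and put $\lambda=\Lambda/3M\le\Omega_m^{-1}-1$. Then
\begin{align}
\theta_*=\frac{r_s(a_*)}{D_M}=\frac{\int_0^{a_*}c_sP^{-1/2}\,da}{\int_{a_*}^1P^{-1/2}\,da},
\end{align}
where $P=a+a_{\rm eq}+\lambda a^4+(S/M)a^{-2}$.

Adding a positive nonincreasing term to an increasing function $P$ multiplies $P^{-1/2}$ by a factor that increases with $a$. It reduces the numerator by a greater proportion than the denominator, and so lowers $\theta_*$. For an upper bound we may therefore set $S=0$, and we may also decrease $a_{\rm eq}$.

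With $S=0$, put $b=a+a_{\rm eq}$, so that $P\le b+\lambda b^4$. This gives
\begin{align}
\sqrt M D_M\ge I(\lambda)-2\sqrt{a_*+a_{\rm eq}}\,,
\label{eq:DM}
\end{align}
where
\begin{align}
I(\lambda)=\int_0^1\frac{db}{\sqrt{b+\lambda b^4}}\ge2.804\,\lambda^{-1/6}-\lambda^{-1/2}.
\end{align}
For the last step we extended the integral to infinity, where it equals $\frac13B(\frac16,\frac13)\lambda^{-1/6}$, and bounded the tail by $\lambda^{-1/2}$.

If $R(a_*)\ge\frac12$, then $a_{\rm eq}\le2qa_*$ and we apply Eq.~(\ref{eq:fmax}). If $R(a_*)<\frac12$, we first decrease $a_{\rm eq}$ to $2qa_*$. The numerator is then at most $(2/\sqrt3)(\sqrt{1+2q}-\sqrt{2q})\sqrt{a_*}<0.34\sqrt{a_*}$. In both cases, whenever the denominator below is positive,
\begin{align}
\theta_*<\frac{0.438\sqrt{a_*}}{I(\lambda)-3.77\sqrt{a_*}}.
\label{eq:theta}
\end{align}

The function $I$ is decreasing. For $\Omega_m\ge0.2$ we have $I\ge I(4)>1.725$, and so
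\begin{align}
\theta_*<0.00824,\qquad \ell_A=\pi/\theta_*>380 .
\end{align}
Planck measures $\theta_*=0.010411\pm0.000003$, or $\ell_A=301.8$ \cite{Planck}. By $\ell=2000$ the shortfall in phase exceeds 4 radians, much more than the corrections found in Sec.~\ref{sec:wkb}. Closing the gap would require $z_*<710$.

Alternatively, since $I(33)>1.39$, the measured angle requires $\Omega_m<0.03$. The BAO distance ratios give $\Omega_m=0.2975\pm0.0086$ without any calibration of the sound horizon \cite{DESI}.

The fits of Ref.~\cite{MT} lie well below the ceiling. Equations (\ref{eq:rs}), (\ref{eq:f}) and (\ref{eq:DM}) give the following, for any $\mu$:
\begin{center}
\begin{tabular}{cccccc}
\hline
$\alpha$&$\omega_b$&$h$&$\Omega_m$&$\theta_*$&$\ell_A$\\
\hline
5.27&0.0197&0.674&0.272&$<0.0057$&$>550$\\
4.75&0.0199&0.73&0.215&$<0.0058$&$>540$\\
\hline
\end{tabular}
\end{center}
For the first fit, replacing $c_s$ by 1 gives an angle below $0.0110$. Sound would have to travel at about $95\%$ of the speed of light, or faster, to cover the observed scale.

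\paragraph*{Baryon acoustic oscillations.}
Radial BAO measure $Hr_d$, where $r_d=r_s(a_d)$. Take two redshifts $z_1<z_2$ and put $Z_n=(1+z_2)^n-(1+z_1)^n$. The cosmological constant cancels in the difference of $H^2$. Equations (\ref{eq:main}) and (\ref{eq:aux}) then give
\begin{align}
r_d^2\left(H_2^2-H_1^2\right)<{}&0.192\,a_dZ_3+\tfrac13a_d^2Z_4\nonumber\\
&+\tfrac1{12}a_d^4Z_6+Kr_d^2Z_2 .
\label{eq:bao}
\end{align}
For $K=0$ this inequality has no adjustable parameters.

DESI finds $1/Hr_d=17.641\pm0.193$ at $z_1=0.934$ and $8.632\pm0.101$ at $z_2=2.330$ \cite{DESI}. With $Z_3=29.69$ and $Z_4=109.0$, the two sides of Eq.~(\ref{eq:bao}) are
\begin{align}
(10.21\pm0.32)\times10^{-3}\quad\text{and}\quad5.41\times10^{-3}.
\label{eq:numbers}
\end{align}
The inequality fails by about 15 standard deviations. Equivalently, the left side of Eq.~(\ref{eq:main}) is measured to be $0.364\pm0.012$. Agreement would require $z_d<570$, when the temperature is below $1600$~K.

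The usual additional parameters do not close this gap.

(i) In a closed universe the last term of Eq.~(\ref{eq:bao}) is negative. The observed $H_2>H_1$ implies $|K|Z_2<MZ_3+QZ_4+SZ_6$. Curvature then lowers $H^2$ before decoupling by less than $0.4\%$, and the bounds on $r_d^2$ change only at that level.

(ii) An open universe needs $Kr_d^2>6.5\times10^{-4}$. Since $H_0^2\le H_1^2-K[(1+z_1)^2-1]$, this means $\Omega_K>0.4$. The BAO data alone give $\Omega_K=0.025\pm0.041$ \cite{DESI}.

(iii) Extra radiation increases $q$ and strengthens the bound. Removing all neutrinos gives $q=3/4$, which raises the constant in Eq.~(\ref{eq:main}) only to $0.25$.

(iv) Neutrino masses can only shorten $r_d$, but they add to the late-time matter term. Their rest-mass density today is $257\,(\sum m_\nu/{\rm eV})$ times the massless radiation density. By Eq.~(\ref{eq:aux}), they add at most $2.3\times10^{-3}(\sum m_\nu/{\rm eV})$ to the right side of Eq.~(\ref{eq:bao}). More than $2$~eV would be needed, while the KATRIN limit of $0.45$~eV on the mass scale \cite{KATRIN} allows about $1.35$~eV.

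(v) For any dark energy of nonnegative density, Eqs.~(\ref{eq:main}) and (\ref{eq:aux}) limit baryons and radiation to about half of the observed $H^2$ at $z=2.33$. Something else would have to supply the rest.

\subsection{Variable $G$ and dark components}
\label{sec:ext}

We now allow $G$ and $\mu$ to be dynamical. Let the gravitational Lagrangian be
\begin{align}
\frac{\mathcal{R}-\omega_{\rm BD}(\nabla\ln G)^2}{16\pi G},\qquad 2\omega_{\rm BD}+3\ge0,
\end{align}
where the inequality excludes a ghost and $\omega_{\rm BD}$ may depend on the fields. We require a nonnegative kinetic energy for $\mu$ and nonnegative potentials, which are otherwise arbitrary. We also admit dust of density $\beta\rho_b$, with constant $\beta\ge0$, that does not couple to the plasma. The dust replaces $q$ by $q/(1+\beta)$.

The flat Friedmann equation can be written as
\begin{align}
\left(H-\frac{\dot G}{2G}\right)^2=\frac{8\pi G}{3}\rho_{\rm tot}+\frac{2\omega_{\rm BD}+3}{12}\,\frac{\dot G^2}{G^2},
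\end{align}
where $\rho_{\rm tot}$ includes the vector field, the energy of $\mu$ and the potentials. Let $G_0$ be the present coupling, which we use to define $M$, and let $G_{\min}$ be its infimum before decoupling. Introduce the Einstein-frame scale factor \cite{Dicke}
\begin{align}
\hat a=a\sqrt{G_{\min}/G}\le a .
\end{align}
Keeping only matter and radiation on the right side, we find
\begin{align}
\hat a'^2\ge\frac{G_{\min}}{G_0}\,M\,(a+a_{\rm eq}).
\end{align}
So $\hat a'$ never vanishes, and we take the expanding branch $\hat a'>0$. The function $c_s(a)/\sqrt{a+a_{\rm eq}}$ is decreasing, and $\hat a\le a$. Therefore
\begin{align}
r_s(a)\le\sqrt{\frac{G_0}{G_{\min}M}}\int_0^{a}\frac{c_s(\hat a)\,d\hat a}{\sqrt{\hat a+a_{\rm eq}}}.
\end{align}
This is the integral of Eq.~(\ref{eq:rs}), and Eq.~(\ref{eq:fmax}) yields
\begin{align}
\Omega_mH_0^2\,r_s^2\,(1+z)<0.192\,\sqrt{1+\beta}\;\frac{G_0}{G_{\min}}
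\label{eq:general}
\end{align}
up to decoupling, with $\Omega_m$ now including the dust. The bounds (\ref{eq:aux}) on $Q$ acquire the same factor $G_0/G_{\min}$.

Suppose that the scalars have settled by $z=2.33$, so that Eq.~(\ref{eq:fried}) describes the late expansion. Then Eq.~(\ref{eq:numbers}) requires
\begin{align}
\sqrt{1+\beta}\;G_0/G_{\min}>1.89\pm0.06 .
\end{align}
Without dust, $G$ must have grown by a factor of about $1.9$ or more. For the standard $\omega_b=0.0224$, we have $f=0.324$ and the factor becomes $3.4$. If $G$ has not grown, then $\beta\gtrsim2.5$, however large $\alpha$ may be.

Finally, we return to constant $G$ and ask what the theory implies for $H_0$ when any amount of dust is allowed. With $c_s^2\le1/3$, Eq.~(\ref{eq:fried}) gives
\begin{align}
r_d\le\frac{2a_d/\sqrt3}{\sqrt{Ma_d+Q}+\sqrt Q}.
\end{align}
Isolating the first square root and squaring, we obtain
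\begin{align}
\sqrt Q\,r_d\le\frac{a_d}{\sqrt3}-\frac{\sqrt3}{4}Mr_d^2 .
\end{align}
The CMB temperature fixes $Q=4.18\times10^{-5}(1+\alpha)H_0^2/h^2$. The flat DESI values $\Omega_m=0.2975$ and $hr_d=101.54$~Mpc \cite{DESI} give $H_0r_d=0.03387$ and $Mr_d^2=3.41\times10^{-4}$. Hence
\begin{align}
H_0>55\sqrt{1+\alpha}\ \ {\rm km/s/Mpc}.
\label{eq:H0}
\end{align}
The values of $\alpha$ in Ref.~\cite{MT} would need $H_0>130$~km/s/Mpc. Full CMB analyses with standard dark matter constrain $G$ much more tightly \cite{Lamine}. The merit of Eq.~(\ref{eq:H0}) is that it holds for any densities of baryons and dust, and any vector mass.

\section{Conclusions}
\label{sec:END}

We have derived the linear cosmological perturbation equations of MOG with constant $\alpha$ and $\mu$. The vector field behaves as a stiff fluid coupled elastically to the baryons. It can shorten the sound horizon through its energy density, but its force has little effect on the acoustic period.

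Because the enhanced coupling acts on radiation as well as on baryons, it does not move the epoch of equality. This leads to the ceiling (\ref{eq:main}), which lies a factor of $1.9$ below the DESI measurement and, in a flat universe, also excludes the Planck acoustic angle. No choice of $\alpha$, $\mu$, $H_0$ and $\omega_b$ avoids the conflict. The agreement reported in Ref.~\cite{MT} resulted from using a formula outside the cosmology for which it was derived, and the equivalence with $\Lambda$CDM proposed in Ref.~\cite{Moffat2026a} fails for constant $G$. The enhancement $\alpha\simeq5$ offers no resolution of the Hubble tension.

Our bounds do not exclude every theory that goes by the name MOG. They do not apply to the wrong-sign scalars of Ref.~\cite{Jamali}. They also allow a coupling that grows sufficiently, or a substantial dark component such as the vector dust of Refs.~\cite{Moffat2014,Moffat2026b}. In the latter case it is $G$ itself that must be well below its galactic value at early times; having $G_{\rm eff}\simeq G_N$ on acoustic scales is not enough. Equation (\ref{eq:general}) gives a necessary condition for ghost-free models of either kind, which would still have to reproduce the heights of the peaks.

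\begin{thebibliography}{99}

\bibitem{Planck} N. Aghanim {\it et al.} (Planck Collaboration), Astron. Astrophys. {\bf 641}, A6 (2020).

\bibitem{DESI} M. Abdul Karim {\it et al.} (DESI Collaboration), Phys. Rev. D {\bf 112}, 083515 (2025).

\bibitem{Moffat2006} J. W. Moffat, JCAP {\bf 03}, 004 (2006).

\bibitem{MT} J. W. Moffat and V. T. Toth, Universe {\bf 7}, 358 (2021), arXiv:2104.12806.

\bibitem{Mukhanov} V. Mukhanov, {\it Physical Foundations of Cosmology} (Cambridge University Press, 2005), Ch.~9.

\bibitem{Moffat2026a} J. W. Moffat, arXiv:2601.22207.

\bibitem{Moffat2014} J. W. Moffat, arXiv:1409.0853.

\bibitem{Moffat2026b} J. W. Moffat, arXiv:2605.20231.

\bibitem{ZZ} O. Zahn and M. Zaldarriaga, Phys. Rev. D {\bf 67}, 063002 (2003).

\bibitem{Lamine} B. Lamine {\it et al.}, arXiv:2407.15553; arXiv:2610.22128.

\bibitem{Dodelson} S. Dodelson, Int. J. Mod. Phys. D {\bf 20}, 2749 (2011).

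\bibitem{Pardo} K. Pardo and D. N. Spergel, Phys. Rev. Lett. {\bf 125}, 211101 (2020).

\bibitem{Jamali} S. Jamali, M. Roshan and L. Amendola, JCAP {\bf 01}, 048 (2018), arXiv:1707.02841. For their treatment of linear perturbations, see arXiv:1811.04445.

\bibitem{Zeldovich} Ya. B. Zel'dovich, Sov. Phys. JETP {\bf 14}, 1143 (1962).

\bibitem{Jusufi} K. Jusufi {\it et al.}, arXiv:2605.14977.

\bibitem{MR} J. W. Moffat and S. Rahvar, Mon. Not. R. Astron. Soc. {\bf 436}, 1439 (2013).

\bibitem{BS} S. Bashinsky and U. Seljak, Phys. Rev. D {\bf 69}, 083002 (2004).

\bibitem{MB} C.-P. Ma and E. Bertschinger, Astrophys. J. {\bf 455}, 7 (1995).

\bibitem{RA} M. Roshan and S. Abbassi, Phys. Rev. D {\bf 90}, 044010 (2014).

\bibitem{HW} W. Hu and M. White, Astrophys. J. {\bf 471}, 30 (1996).

\bibitem{Baumann} D. Baumann, D. Green, J. Meyers and B. Wallisch, JCAP {\bf 01}, 007 (2016).

\bibitem{HS95} W. Hu and N. Sugiyama, Astrophys. J. {\bf 444}, 489 (1995).

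\bibitem{HS96} W. Hu and N. Sugiyama, Astrophys. J. {\bf 471}, 542 (1996).

\bibitem{KATRIN} M. Aker {\it et al.} (KATRIN Collaboration), Science {\bf 388}, 180 (2025).

\bibitem{Dicke} R. H. Dicke, Phys. Rev. {\bf 125}, 2163 (1962).

\end{thebibliography}

\end{document}
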